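# Smooth Limits of Surfaces of Prime Degree

Claude

*Autonomous unpublished manuscript*

A smooth limit of hypersurfaces need not be a hypersurface. In composite degree $ab$ this is seen from the equations
$$g(x)=ty,\qquad y^a=f(x),$$
with $g$ of degree $b$ and $f$ of degree $ab$. For $t\neq0$ one eliminates $y$, whereas for $t=0$ one has an $a$-fold cover of the hypersurface $g=0$. Mori, to whom these examples are due, asked whether in prime degree and dimension at least three every smooth limit is a hypersurface [Mori 1975]. The answer is yes for quintics and for septic threefolds [Ottem–Schreieder 2020]. In this paper we are mainly concerned with the same question in dimension two.

Simultaneous resolution of double points gives limits of surfaces in every degree, but their canonical models still lie in $\mathbb P^3$. We therefore require the canonical bundle of the limit to be ample. There is one classical example: a quintic surface can specialise to a surface whose canonical system has a base point and maps it two-to-one onto a quadric cone [Horikawa 1975]. We know of no example in the literature in another prime degree. For plane curves, limits whose degree is a Markov number are constructed in [DeVleming–Stapleton 2022]. We show that for surfaces half of all primes occur.

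**Theorem A.** *Let $d\ge5$ and $d\equiv1 \pmod 4$. There is a smooth projective family over a disc, whose general fibres are surfaces of degree $d$ in $\mathbb P^3$, and whose special fibre $X$ has ample canonical bundle and is not isomorphic to a surface in $\mathbb P^3$.*

Horikawa also found that the moduli space of numerical quintics has a second component, which meets the first in the limit surfaces. This too persists.

**Theorem B.** *For each such $d$ the surface $X$ has arbitrarily small deformations which are not limits of surfaces in $\mathbb P^3$. The irreducible component of the moduli space which contains the surfaces of degree $d$ in $\mathbb P^3$ therefore meets another component, and the Kuranishi space of $X$ is reducible.*

Equations for the quintic family were given in [Griffin 1985]. Reid put them in rolling factors format and in an extrasymmetric format [Reid], and we use both. Each format carries one of the two deformations.

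Horikawa separated his two components by computing the Kuranishi space. We use a general property of limits instead. If the limit linear system has base points, the limit hypersurface has extra components, and there are few places where these can meet the image of $X$. In higher dimension this property excludes base points of a simple kind, in every degree.

**Theorem C.** *Let $X$ be a smooth limit of hypersurfaces of dimension $n\ge3$ and degree $d$. Suppose that the limit linear system has finitely many base points, and that at each of them it contains more than $n/2$ sections with independent differentials. Then there are no base points. If moreover $d$ is prime, $X$ is a hypersurface.*

The hypothesis holds in particular if the general curve section of $X$ is smooth. We do not settle Mori's question in general. Nor do we know whether a surface as in Theorem A exists for a prime $d\equiv 3\pmod 4$.

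The paper is organised as follows. The first section studies the limit hypersurface of an arbitrary smooth family. In the second we write down the family of Theorem A and check its smoothness. The third section puts the special fibre in rolling factors format and produces the other component. The last section treats higher dimensions. We work over $\mathbb C$.

## 1. The limit hypersurface.

*Definition 1.1.* Let $n,d\ge2$. A *smooth limit* of hypersurfaces of dimension $n$ and degree $d$ is the special fibre $X=X_0$ of a smooth projective morphism $\pi\colon\mathcal X\to\Delta$ over a disc, with a relatively ample line bundle $L$, such that for $t\ne0$ the pair $(X_t,L)$ is a hypersurface of degree $d$ in $\mathbb P^{n+1}$ with its hyperplane bundle. We shrink $\Delta$ whenever necessary.

The bundle $L$ exists automatically if $n\geq3$, and also if $n=2$, $d\ge5$ and $K_X$ is ample. Indeed, the hyperplane class of $X_t$ is then the positive generator of $H^2(X_t,\mathbb Z)$, respectively $K_{X_t}/(d-4)$. So it extends to a class on $\mathcal X$, a multiple of which comes from a relatively ample bundle. By the exponential sequence the class itself comes from a line bundle.

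As $X$ is diffeomorphic to a hypersurface, it is simply connected, and $\operatorname{Pic}X$ is torsion free. We have $L^n=d$ and $K_X=(d-n-2)L$. Furthermore $H^{2c}(X,\mathbb Z)=\mathbb Z\cdot L^c$ for $2c<n$.

Choose a basis $x_0,\dots,x_{n+1}$ of the free module $\pi_*L$. The restrictions to $X$ are linearly independent and span the *limit linear system* $V\subset H^0(X,L)$. Let $B\subset X$ be its base locus. The $x_i$ define a morphism $\varphi\colon\mathcal X\setminus B\to\mathbb P^{n+1}$, which embeds $X_t$ for $t\ne0$.

Let $\Gamma\subset\mathcal X\times\mathbb P^{n+1}$ be the closure of the graph of $\varphi$, and let $\mathcal Y\subset\mathbb P^{n+1}\times\Delta$ be its image. This is an irreducible hypersurface, smooth outside $t=0$. Its special fibre $\mathcal Y_0$ is the *limit hypersurface*.

The special fibre of $\Gamma$ is the union of two closed sets: the closure $\widetilde X$ of the graph of $\varphi|_{X\setminus B}$, and the part $\Gamma_B$ lying over $B$. We write
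$$Y,\qquad \Psi,\qquad \Phi$$
for the images in $\mathbb P^{n+1}$ of $\widetilde X$, $\Gamma_B$ and $\widetilde X\cap\Gamma_B$ respectively. Thus $Y$ is the image of $X$, and $\mathcal Y_0=Y\cup\Psi$ as sets. The points of $\Psi$ are the limits of $\varphi(p)$ when $p$ tends to a base point. Those of $\Phi$ are obtained with $p$ inside $X$. For a single base point $q$ we write $\Psi_q$ and $\Phi_q$.

**Lemma 1.2.** *Suppose that $Y\not\subset\Psi$. Then $Y$ is an irreducible component of $\mathcal Y_0$, and every other component $W$ satisfies $Y\cap W\subset\Phi$.*

*Proof.* Near a point of $Y\setminus\Psi$ the hypersurface $\mathcal Y_0$ coincides with $Y$, so $Y$ is a component.

Let $c\in Y\cap W$. Call an irreducible component of the germ $(\mathcal Y_0,c)$ *old* if it lies in $Y$, and *new* otherwise. Both kinds occur. Every branch of $(\mathcal Y,c)$ meets $t=0$ in a union of such components, and every component lies on some branch.

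We claim that one branch contains both an old and a new component. If not, there is a branch containing only old ones and a branch containing only new ones. Being hypersurfaces in $(\mathbb C^{n+2},c)$, they intersect in dimension $n$. The intersection lies in the singular locus of $\mathcal Y$, so in $t=0$. It therefore contains a component of $(\mathcal Y_0,c)$, which is both old and new. This is absurd.

Such a branch corresponds to a point $c'$ of the normalisation $\mathcal Y^\nu$. The map of normalisations $\Gamma^\nu\to\mathcal Y^\nu$ is proper and bimeromorphic, so its fibres are connected. Let $A$ and $A'$ be the inverse images of $\widetilde X$ and $\Gamma_B$ in $\Gamma^\nu$. Their images in $\mathcal Y^\nu$ are closed and cover the special fibre.

The old component has points arbitrarily close to $c$ which are not in $\Psi$. Their inverse images near $c'$ lie in the image of $A$, so $c'$ does too. The new component has points arbitrarily close to $c$ which are not in $Y$, so $c'$ also lies in the image of $A'$. The connected fibre over $c'$ is covered by $A$ and $A'$ and meets both. Hence it meets $A\cap A'$, which means that $c\in\Phi$. $\square$

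For curves, connectedness arguments of this kind are used in [DeVleming–Stapleton 2022, Thm. F] to bound the number of loops in a semistable limit.

To apply the Lemma we need to know $\Phi$ and $\Psi$. Let $q$ be a base point. Suppose that the differentials at $q$ of the sections in $V$ span a space of dimension $n-r$. We call $r$ the *defect* of $q$. A base point of defect $0$ is *simple*. The sections in $V$ which are singular at $q$ form a space of dimension $r+2$, and we may assume that $x_0,\dots,x_{r+1}$ is a basis of it. They define a projection $\rho\colon\mathbb P^{n+1}\dashrightarrow\mathbb P^{r+1}$, with centre $\Lambda$.

**Lemma 1.3.** *We have $\dim\rho(\Psi_q\setminus\Lambda)\le r$ and $\dim\rho(\Phi_q\setminus\Lambda)\le r-1$. For $r=0$ the second inequality means that $\Phi_q\subset\Lambda$.*

*Proof.* Trivialise $L$ near $q$. The functions $u=(x_{r+2},\dots,x_{n+1})$ are part of a coordinate system $(u,w,t)$ on $\mathcal X$ centred at $q$, with $w\in\mathbb C^r$. For $0\le j\le r+1$ write
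$$x_j=g_j(w,t)+\sum_i a_{ij}u_i .$$
Here $a_{ij}(q)=0$, because $x_j|_X$ is singular at $q$. Put $x'=(x_0,\dots,x_{r+1})$ and $g=(g_0,\dots,g_{r+1})$.

Consider a sequence of points tending to $q$, whose images converge to a point $\xi\notin\Lambda$. Along it $|u|=O(|x'|)$, so $|x'-g|=o(|x'|)$. Therefore $\rho(\xi)$ is a limit of values of the meromorphic map $[g]\colon(\mathbb C^{r+1},0)\dashrightarrow\mathbb P^{r+1}$. The closure of the graph of this map is irreducible of dimension $r+1$, so its fibre over the origin has dimension at most $r$. For sequences in $X$ we argue in the same way with $g(w,0)$ on $(\mathbb C^r,0)$. $\square$

**Lemma 1.4.** *If $B$ is finite and not empty, then $\dim\Psi=n$.*

*Proof.* A general line $\ell\subset\mathbb P^{n+1}$ misses the locus over which $\varphi|_{X\setminus B}$ has infinite fibres, as this locus has dimension at most $n-1$. So the $n$ sections defining $\ell$ have finitely many common zeros on $X$. Let $q\in B$. On $\mathcal X$ their zero set has dimension at least one at $q$, so it contains a curve through $q$ not lying in $X$. This curve is mapped into $\ell$, and its limit point belongs to $\Psi$. Thus $\Psi$ meets the general line. $\square$

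**Proposition 1.5.** *Let $X$ be a smooth limit of surfaces, whose limit linear system has exactly one base point, which is simple. Then $Y$ is a surface, and some plane meets $Y$ only in the points of a line. In particular, $Y$ is not a smooth quadric.*

*Proof.* On the blow-up of the base point the moving part of $V$ is free, with self-intersection $d-1>0$. So $Y$ is a surface, and it is not a plane because the $x_i$ are independent. By Lemma 1.3, $\Psi$ lies in a finite union of planes and $\Phi$ lies in the line $\Lambda$. In particular $Y\not\subset\Psi$. By Lemma 1.4 one of these planes is a component $W$ of $\mathcal Y_0$. Lemma 1.2 gives $Y\cap W\subset\Lambda$. $\square$

## 2. Equations for the family.

Let $d=4m+1$ with $m\ge1$. We work in the polynomial ring
$$P=\mathbb C[x_0,x_1,x_2,x_3,y,z_0,z_1]$$
with weights $1,1,1,1,2,2m+1,2m+1$. Choose general homogeneous polynomials $\alpha,\beta,f\in\mathbb C[x_0,\dots,x_3,y]$, with $\alpha$ and $\beta$ of weight $2m$ and $f$ of weight $d$. Besides Bertini's theorem we use only the following properties:

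1. on the plane $x_0=x_1=x_2=0$ the only common zero of $\alpha$ and $\beta$ is $x_3=y=0$;
2. the monomial $y^m$ occurs in $\alpha$, and $x_3^d$ occurs in $f$.

Consider the ideal $J_t$ of the nine equations
$$
\begin{aligned}
x_0x_2-x_1^2&=t^2y, & x_0z_1-x_1z_0&=ty\beta, & z_0^2&=x_0f-y\beta^2,\\
x_0\alpha+x_1\beta&=tz_0, & x_2z_0-x_1z_1&=ty\alpha, & z_0z_1&=x_1f+y\alpha\beta,\\
x_1\alpha+x_2\beta&=tz_1, & \alpha z_0+\beta z_1&=tf, & z_1^2&=x_2f-y\alpha^2 .
\end{aligned}
\tag{$*$}
$$
It defines an affine cone $C_t\subset\mathbb C^7$ and a scheme $X_t$ in the weighted projective space. For $m=1$ this is the family of Griffin and Reid. The system is unchanged under the simultaneous interchange $x_0\leftrightarrow x_2$, $z_0\leftrightarrow z_1$, $\alpha\leftrightarrow\beta$.

**Lemma 2.1.** *For $t\ne0$ the scheme $X_t$ is defined in $\mathbb P^3$ by the form of degree $d$*
$$F_t=x_0\alpha^2+2x_1\alpha\beta+x_2\beta^2-t^2f,\qquad\text{where } y=(x_0x_2-x_1^2)/t^2 .$$

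*Proof.* Write $G$, $H_0$, $H_1$ for the left-hand sides in the first column of $(*)$, and put $U=\alpha H_0+\beta H_1$. That column eliminates $y$, $z_0$ and $z_1$. We have the identities
$$x_0H_1-x_1H_0=G\beta,\qquad x_2H_0-x_1H_1=G\alpha,$$
$$H_0^2=x_0U-G\beta^2,\qquad H_0H_1=x_1U+G\alpha\beta,\qquad H_1^2=x_2U-G\alpha^2 .$$
So the first two equations of the second column are satisfied identically, and the third becomes $F_t/t=0$. The last column becomes $x_iF_t/t^2=0$ for $i=0,1,2$. $\square$

The equations can be collected in one matrix. Adjoin $\eta$ with $\eta^2=-y$ and put
$$
M=S+\eta A,\qquad
S=\begin{pmatrix}x_0&x_1&z_0\\x_1&x_2&z_1\\z_0&z_1&f\end{pmatrix},\qquad
A=\begin{pmatrix}0&t&\beta\\-t&0&-\alpha\\-\beta&\alpha&0\end{pmatrix}.
$$
Up to sign, the equations $(*)$ are the coefficients of $1$ and $\eta$ in the $2\times2$ minors of $M$. This is a version of the extrasymmetric format [Reid].

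**Lemma 2.2.** *Near every point of $C_0\setminus\{0\}$ in $\mathbb C^7\times\mathbb C$, the ideal of the equations $(*)$ is generated by four elements.*

*Proof.* First we show that $S\ne0$ at such a point. If $S=0$, the last column of $(*)$ gives $y\alpha^2=y\beta^2=0$. So $y=0$ by property 1. Then $f=0$ gives $x_3=0$ by property 2, and the point is the origin.

The ideal does not change if we replace $M$ by $gM\,{}^tg$ with $g\in GL_3(\mathbb C)$. We may therefore assume that $M_{11}=S_{11}$ is a unit. The minors are then generated by
$$\mu_{ij}=M_{11}M_{ij}-M_{i1}M_{1j},\qquad i,j\in\{2,3\}.$$
The substitution $\eta\mapsto-\eta$ transposes $M$. So $\mu_{22}$ and $\mu_{33}$ have no $\eta$-term, and $\mu_{32}$ is conjugate to $\mu_{23}$. This leaves four coefficients. $\square$

**Lemma 2.3.** *The scheme $C_0\setminus\{0\}$ is smooth of dimension three, and $\mathbb C^*$ acts freely on it.*

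*Proof.* On the open set $x_0\ne0$ the four generators give $x_2=x_1^2/x_0$ and $z_1=x_1z_0/x_0$, together with
$$x_0\alpha+x_1\beta=0,\qquad z_0^2+y\beta^2=x_0f$$
in the remaining five variables. Varying $\alpha$ adds an arbitrary multiple of $x_0^{2m+1}$ to the first equation. Varying $f$ adds an arbitrary multiple of $x_0^{d+1}$ to the second. By Bertini's theorem the intersection is smooth of dimension three. The open set $x_2\ne0$ is treated symmetrically.

At the remaining points $x_0=x_1=x_2=0$. Here $(x_3,y)\ne(0,0)$, for otherwise $z_0=z_1=0$ as well. By property 1 and symmetry we may assume that $\alpha\ne0$. Consider the four functions
$$x_0\alpha+x_1\beta,\qquad x_1\alpha+x_2\beta,\qquad \alpha z_0+\beta z_1,\qquad z_1^2-x_2f+y\alpha^2 .$$

If $z_1\ne0$, their Jacobian matrix with respect to $(x_0,x_1,z_0,z_1)$ is
$$
\begin{pmatrix}\alpha&\beta&0&0\\0&\alpha&0&0\\ *&*&\alpha&\beta\\ *&*&0&2z_1\end{pmatrix},
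$$
with determinant $2\alpha^3z_1\neq0$.

If $z_1=0$, the equations give $y=z_0=0$. The Jacobian determinant with respect to $(x_0,x_1,z_0,y)$ is then $\alpha^5\neq 0$.

So the Jacobian matrix of $J_0$ has rank at least four. By Lemma 2.2 the scheme is smooth of codimension four.

The stabiliser of a point is trivial if some $x_i\ne0$. If all $x_i$ vanish, then $y\ne0$, so $\alpha\ne0$ by property 2, and $z_1^2=-y\alpha^2\ne0$. The weights $2$ and $2m+1$ are coprime, so again the stabiliser is trivial. $\square$

**Proposition 2.4.** *Over a small disc the $X_t$ form a smooth projective family, which exhibits $X=X_0$ as a smooth limit of surfaces of degree $d$, with $L=\mathcal O(1)$. The limit linear system is spanned by $x_0,\dots,x_3$. It has exactly one base point $q$, which is simple, and it maps $X$ with degree $2m$ onto the quadric cone $x_0x_2=x_1^2$.*

*Proof.* Along $C_0\setminus\{0\}$ the family of cones is given by four equations, whose restrictions to $t=0$ have independent differentials. So it is smooth over the $t$-line there. As $\mathbb C^*$ acts freely, the family of the $X_t$ is smooth along $X_0$, and $\mathcal O(1)$ is invertible along $X_0$. By properness the same holds over a disc. The other fibres are described in Lemma 2.1.

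Where all $x_i$ vanish we have $\alpha=a_0y^m$ and $\beta=b_0y^m$, with constants $a_0\ne0$ and $b_0$. The equations give
$$(z_0,z_1)=\pm\sqrt{-y}\;y^m\,(b_0,-a_0).$$
The element $-1\in\mathbb C^*$ interchanges the two signs, so these points form a single orbit $q$. The first Jacobian matrix in the proof of Lemma 2.3 shows that $x_2,x_3,y$ are local coordinates on the cone along this orbit. So $x_2$ and $x_3$ generate the maximal ideal of $q$ on $X$.

On the blow-up of $q$ the moving part has self-intersection $d-1=4m$. The image is therefore a surface. It lies in the quadric cone, so it equals the cone and the degree of the map is $2m$. In particular the $x_i$ are independent on $X$, and hence form a basis of $\pi_*L$. $\square$

*Proof of Theorem A.* The canonical bundle $K_X=(d-4)L$ is ample. Suppose that $X$ is isomorphic to a surface of degree $e$ in $\mathbb P^3$. Then $e\ge5$ and $e(e-4)^2=K_X^2=d(d-4)^2$, so $e=d$. As $\operatorname{Pic}X$ is torsion free, the hyperplane bundle is $L$. Then $H^0(X,L)$ has dimension four and generates $L$. But the four independent sections $x_i$ all vanish at $q$. $\square$

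*Example 2.5.* The limit hypersurface of our family is given by
$$\lim_{t\to0}t^{4m}F_t=(x_0x_2-x_1^2)^{2m}\,(a_0^2x_0+2a_0b_0x_1+b_0^2x_2).$$
The extra component is a tangent plane of the cone. It meets the cone in one line, as Proposition 1.5 requires.

## 3. The second component.

For $t=0$ the first two columns of $(*)$ are, up to sign, the minors of
$$N=\begin{pmatrix}x_0&x_1&\beta&z_0\\x_1&x_2&-\alpha&z_1\end{pmatrix}.$$
We want to write the other three equations in rolling factors format. This means that they come from one quadratic expression in the entries of the top row, by replacing first one and then both factors by the entries below them.

By property 1 the ring $P/(x_0,x_1,x_2,\alpha,\beta,z_0,z_1)$ is an Artinian complete intersection. Its socle has weight $4m-3<d$. We can therefore write
$$f=p_0x_0+p_1x_1+p_2x_2+p_3\alpha+p_4\beta$$
with homogeneous $p_i\in\mathbb C[x_0,\dots,x_3,y]$. Let $Q(\,\cdot\,,\cdot\,)$ be the symmetric bilinear form with
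$$Q(u,u)=p_0u_1^2+p_1u_1u_2+p_2u_2^2-p_3u_2u_3+p_4u_1u_3-yu_3^2 .$$
Put $a=(x_0,x_1,\beta)$ and $b=(x_1,x_2,-\alpha)$. Modulo the minors of $N$ we have $x_1^2\equiv x_0x_2$, $x_1\beta\equiv-x_0\alpha$ and $x_2\beta\equiv-x_1\alpha$. This gives
$$Q(a,a)\equiv x_0f-y\beta^2,\qquad Q(a,b)\equiv x_1f+y\alpha\beta,\qquad Q(b,b)\equiv x_2f-y\alpha^2 .$$
So $J_0$ is generated by the minors of $N$ and
$$P_0=z_0^2-Q(a,a),\qquad P_1=z_0z_1-Q(a,b),\qquad P_2=z_1^2-Q(b,b).$$

By property 1 the entries of $N$ vanish simultaneously only at the origin.

**Lemma 3.1.** *The sections $x_0,\dots,x_3$ form a basis of $H^0(X,L)$.*

*Proof.* We use the standard resolution of a divisor on a determinantal variety (cf. [Schreyer 1986]). Let $T$ be the quotient of $P$ by the minors of $N$. Its zero set is the union, over $(\mu:\nu)\in\mathbb P^1$, of the sets
$$\mu x_0+\nu x_1=\mu x_1+\nu x_2=\mu z_0+\nu z_1=\mu\beta-\nu\alpha=0 .$$
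The first three equations define a linear space of dimension four. On it the last equation does not vanish identically, by property 1. So $\dim T\le4$, and the minors have the generic codimension three.

In this situation both $T$ and the symmetric square $S^2(\operatorname{Coker}N)$ have free resolutions of length three over $P$ [Eisenbud 1995, Thm. A2.10]. They are therefore Cohen–Macaulay modules of dimension four.

The module $\operatorname{Coker}N$ has generators $e_0,e_1$, and one relation for each column of $N$. Because of the rolling factors format, the assignment
$$e_0^2\mapsto P_2,\qquad e_0e_1\mapsto-P_1,\qquad e_1^2\mapsto P_0$$
respects the relations. It defines a homomorphism $S^2(\operatorname{Coker}N)\to T$ with cokernel $R=P/J_0$.

Let $\mathfrak p$ be a minimal prime of $T$. Some entry of $N$ is a unit at $\mathfrak p$, so both modules localise to $T_{\mathfrak p}$. As $\dim R=3$, the localised map is surjective, and hence bijective. The source has no other associated primes, so the homomorphism is injective.

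It follows that $R$ has depth three. Therefore $R=\bigoplus_kH^0(X,L^k)$, and its part of weight one is spanned by the $x_i$. $\square$

We now deform the matrix and roll the factors with respect to the new matrix. In the terminology of [Stevens 2001] this is a rolling factors deformation. Put
$$N_\lambda=\begin{pmatrix}x_0&x_1+\lambda x_3&\beta&z_0\\x_1-\lambda x_3&x_2&-\alpha&z_1\end{pmatrix},$$
and let $a_\lambda$ and $b_\lambda$ consist of the first three entries of its two rows. Define $X^\lambda$ by the minors of $N_\lambda$ and the equations
$$z_0^2=Q(a_\lambda,a_\lambda),\qquad z_0z_1=Q(a_\lambda,b_\lambda),\qquad z_1^2=Q(b_\lambda,b_\lambda).$$

**Proposition 3.2.** *For small $\lambda$ the $X^\lambda$ form a smooth projective family with $X^0=X$. The canonical bundle of $X^\lambda$ is $(d-4)L$, and $x_0,\dots,x_3$ is a basis of $H^0(X^\lambda,L)$. The system $|L|$ has exactly one base point, which is simple. For $\lambda\ne0$ the image of $X^\lambda$ is a smooth quadric.*

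*Proof.* At a point of $C_0\setminus\{0\}$ some entry of $N_\lambda$ is a unit, say in the top row. The minors are then locally generated by three elements, which express that the bottom row is a multiple $\sigma$ of the top row. Modulo these, the second and third additional equations are $\sigma$ and $\sigma^2$ times the first. So the ideal is locally generated by four elements. Smoothness follows from Lemma 2.3, as in Proposition 2.4. The formula for the canonical bundle is preserved under deformation.

The restriction of the equations to $x_0=\dots=x_3=0$ does not depend on $\lambda$. So the only common zero of the $x_i$ is $q$. For small $\lambda$ the sections $x_2$ and $x_3$ still generate its maximal ideal.

As before the image is a surface. It is therefore the quadric
$$x_0x_2=x_1^2-\lambda^2x_3^2,$$
which is smooth for $\lambda\ne0$. In particular the $x_i$ are independent. They span $H^0(X^\lambda,L)$ by Lemma 3.1 and semicontinuity. $\square$

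*Proof of Theorem B.* Let $\lambda\ne0$ be small, and suppose that $X^\lambda$ is a smooth limit of surfaces in $\mathbb P^3$. Comparing $K^2$ shows that they have degree $d$. The limit of the hyperplane bundle is a $(d-4)$-th root of the canonical bundle, so it is $L$. As $h^0(X^\lambda,L)=4$, the limit linear system is the complete system $|L|$. It has one simple base point and its image is a smooth quadric. This contradicts Proposition 1.5.

Now let $\mathcal H$ be the locus of smooth surfaces of degree $d$ in $\mathbb P^3$, inside the moduli space of surfaces of general type [Gieseker 1977]. It is irreducible. It is also open, because for $d\ge5$ small deformations of such surfaces lie in $\mathbb P^3$ [Kodaira–Spencer 1958]. So its closure $\overline{\mathcal H}$ is an irreducible component, and $[X]\in\overline{\mathcal H}$ by Theorem A.

If $[X^\lambda]$ were in $\overline{\mathcal H}$, we could choose a curve through this point with general point in $\mathcal H$. After a finite base change it would carry a family with special fibre $X^\lambda$, which we have just excluded. So the points $[X^\lambda]$ lie outside $\overline{\mathcal H}$, and a second component passes through $[X]$.

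Near $[X]$ the moduli space is the quotient of the Kuranishi space by the finite group $\operatorname{Aut}X$. So the Kuranishi space is reducible too. $\square$

*Remark 3.3.* For $d=5$ the surfaces $X$ and $X^\lambda$ are those of Horikawa's types $\mathrm{II}_b$ and $\mathrm{II}_a$. For every $d\equiv1\pmod4$ the surface $X^\lambda$ is diffeomorphic to a surface of degree $d$ in $\mathbb P^3$, without being a limit of such surfaces.

## 4. Higher dimensions.

*Example 4.1.* The equations $(*)$ still make sense if we add a variable $x_4$ of weight one. The general fibre is then a threefold in $\mathbb P^4$, but property 1 fails. The polynomials $\alpha$ and $\beta$ have $2m^2$ common zeros on the plane $\mathbb P(1,1,2)$ given by $x_0=x_1=x_2=0$.

At these points $f\ne0$. The last column of $(*)$ eliminates $x_0,x_1,x_2$, and what remains is the equation $\alpha z_0+\beta z_1=tf$ in local coordinates $\alpha,\beta,z_0,z_1$. So the special fibre has nodes there. For $m=1$ this is Reid's limit of quintic threefolds with two nodes (see [Ottem–Schreieder 2020]).

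Theorem C shows that such singularities cannot be avoided by another choice of equations. From now on $X$ is a smooth limit of dimension $n\ge3$. The difference with surfaces comes from the Lefschetz theorem.

**Lemma 4.2.** *If $2c<n$, then the common zero set of any $c+1$ independent sections of $L$ has codimension $c+1$.*

*Proof.* We use induction on $c$, the case $c=0$ being trivial. Let $s_1,\dots,s_{c+1}$ be independent. By induction the scheme $Z$ defined by $s_1,\dots,s_c$ has pure codimension $c$. Its class $L^c$ generates $H^{2c}(X,\mathbb Z)$, and each of its components has positive degree. So $Z$ is irreducible and generically reduced. Being a local complete intersection, it is reduced.

By Kodaira vanishing $H^i(X,L^{-i})=0$ for $0<i<n$. The Koszul complex now shows that $H^0(X,\mathcal I_Z\otimes L)$ is spanned by $s_1,\dots,s_c$. Therefore $s_{c+1}$ does not vanish identically on $Z$. As $L$ is ample, it cuts out a divisor on $Z$. $\square$

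*Proof of Theorem C.* Suppose that $B$ is finite and not empty, and that every base point has defect $r<n/2$. For $q\in B$ let $\rho$ and $\Lambda$ be as in Lemma 1.3, and consider the map $\rho\varphi\colon X\dashrightarrow\mathbb P^{r+1}$.

A fibre of this map lies in the zero set of $r+1$ independent sections. By Lemma 4.2 it has dimension at most $n-r-1$. By the same Lemma with $c=1$, the sections $x_0,\dots,x_{r+1}$ do not vanish on a common divisor. We conclude:

(a) the image of $X$ under $\rho\varphi$ has dimension $r+1$;

(b) the map $\rho\varphi$ is defined at the general point of every prime divisor $D\subset X$, and the image of $D$ has dimension at least $r$.

By (a) and Lemma 1.3 we have $Y\not\subset\Psi_q$. This holds for each of the finitely many base points, so $Y\not\subset\Psi$. By Lemma 1.4 the limit hypersurface has a component $W$ contained in $\Psi$, and $W\ne Y$.

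The equation of $W$ restricts to a nonzero section of a positive power of $L$ on $X$. Let $D$ be a component of its divisor. Then $\varphi(D\setminus B)\subset Y\cap W$, which lies in $\Phi$ by Lemma 1.2. As $D$ is irreducible, its image lies in $\Phi_q$ for one base point $q$. For this point (b) contradicts Lemma 1.3. So $B$ is empty.

The last step is as in [Ottem–Schreieder 2020]. The morphism $\varphi\colon X\to Y$ is finite, $d=\deg\varphi\cdot\deg Y$, and $\deg Y\ge2$. If $d$ is prime, $X$ is therefore the normalisation of a hypersurface $Y$ of degree $d$. As $K_X=(d-n-2)L=\varphi^*\omega_Y$, the conductor is trivial. So $X\cong Y$. $\square$

**Corollary 4.3.** *A smooth limit of hypersurfaces of prime degree $d$ and dimension $n\ge3$ is a hypersurface in each of the following cases:*

1. *the intersection of $n-1$ general members of $V$ is a smooth curve;*
2. *the base locus of $V$ is finite and $d<2^{n/2}$.*

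*Proof.* In the first case the curve is connected, as it is a complete intersection of ample divisors. By the Koszul complex only $n-1$ independent sections of $L$ vanish on it. So $B$ is a finite subset of the curve. Every base point has defect at most $1$, and $1<n/2$.

In the second case $n$ general members of $V$ meet in finitely many points. At a base point of defect $r$, and in the coordinates of Lemma 1.3, they lie in the ideal $(u)+\mathfrak m_q^2$. This ideal has multiplicity $2^r$. Therefore $2^r\le L^n=d$, so $r<n/2$.

In both cases Theorem C applies. $\square$

## References.

Kristin DeVleming and David Stapleton, *Smooth limits of plane curves of prime degree and Markov numbers*. arXiv:2208.10595 (2022).

David Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*. Graduate Texts in Math. **150**, Springer, 1995.

David Gieseker, *Global moduli for surfaces of general type*. Invent. Math. **43** (1977), 233–282.

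Edmond E. Griffin, *Families of quintic surfaces and curves*. Compositio Math. **55** (1985), 33–62.

Eiji Horikawa, *On deformations of quintic surfaces*. Invent. Math. **31** (1975), 43–85.

K. Kodaira and D. C. Spencer, *On deformations of complex analytic structures, I, II*. Ann. of Math. **67** (1958), 328–466.

Shigefumi Mori, *On a generalization of complete intersections*. J. Math. Kyoto Univ. **15** (1975), 619–646.

John Christian Ottem and Stefan Schreieder, *On deformations of quintic and septic hypersurfaces*. J. Math. Pures Appl. **135** (2020), 140–158.

Miles Reid, *Fun in codimension 4*. Preprint, University of Warwick.

Frank-Olaf Schreyer, *Syzygies of canonical curves and special linear series*. Math. Ann. **275** (1986), 105–137.

Jan Stevens, *Rolling factors deformations and extensions of canonical curves*. Doc. Math. **6** (2001), 185–226.
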